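\documentclass[a4paper, 12pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\title[Irreducibility of Steinberg Modules]
{A Short Proof of the Irreducibility of Infinite Dimensional Steinberg Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\St{{\mathrm{St}}}
\def\End{{\mathrm{End}}}
\def\bbbf{\bar{\mathbb{F}}_q}
\def\bbc{\mathbb{C}}

\begin{document}
\baselineskip=18pt
\begin{abstract}
We give a short proof of Xi's theorem that the Steinberg module of a
reductive group over $\bbbf$ is irreducible. It rests on an elementary lemma
about fixed vectors for nilpotent groups and makes no use of finite groups of
Lie type. The argument does not depend on any characteristic, so it also
proves the extensions of the theorem due to Yang and to Putman \& Snowden.
\end{abstract}

\maketitle

Let $G$ be a connected reductive group over $\bbbf$ and $B$ a Borel subgroup.
For a field $k$, Xi defined a Steinberg module $\St$ inside the permutation
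module $k[G/B]$ and showed that it is irreducible for $k=\bbc$ and for
$k=\bbbf$, see [X, Theorem 3.2]. His proof writes $\St$ as a union of
Steinberg modules of finite groups and then appeals to Steinberg's
irreducibility theorem [St], where the real work lies. Yang [Y] treated the
characteristics in which the finite modules may be reducible, by an induction
on sums over finite root subgroups. Putman and Snowden [PS] replaced $\bbbf$
by any infinite field. Their proof has three cases, according to the two
characteristics. One is easy, one uses P.~Hall's work on representations of
nilpotent groups, and one uses the Chevalley--Warning theorem.

Here all these results are obtained from one argument, which assumes only the
basic structure theory of reductive groups. The outline is that of [PS, \S1].
One moves a nonzero vector of a submodule until the coset $B$ occurs in it
(cf.\ also [Y, Lemmas 2.5 and 2.6]), acts on it by a one-parameter subgroup
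$\lambda(t)$ contracting the unipotent radical of $B$, and wants to put $t=0$
without leaving the submodule. The last step is the whole difficulty, and our
contribution is a simple reason why it is allowed. If it failed, a certain
module of functions of $t$, generated by constants under a nilpotent group,
would contain a nonzero function of finite support. But each nonzero submodule
of such a module contains a nonzero constant. Nothing is averaged or counted,
and this is why no cases arise.

Section 1 contains the two lemmas on nilpotent groups. In Section 2 we
construct $\St$ and prove that it is irreducible (Theorem 2.3). The other two
sections are complements. Section 3 checks that the proof applies over any
infinite field. Section 4 proves the other principal result of [X], a bound on
the length of modules induced from $B$. It is included for completeness, and
for that bound we claim no simplification.

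\section{Nilpotent Groups}

\subsection{} Throughout, $k$ is an arbitrary field, and modules are over $k$
unless we say otherwise. We write $M^H$ for the space of vectors of $M$ fixed
by a group $H$. The proof of the first lemma is a variant of Clifford's
argument for restriction to a normal subgroup [Cl]. The lemma may well be
known, but we have no reference for it.

\subsection{Lemma.} Let $H$ be a subgroup of a nilpotent group $\Gamma$, and
let $M$ be a $\Gamma$-module generated by $M^H$. Then $V^H\ne0$ for every
nonzero submodule $V$ of $M$.

Proof. Multiplying the terms of the upper central series of $\Gamma$ by $H$
gives a chain
$H=\Gamma_0\trianglelefteq\Gamma_1\trianglelefteq\cdots
\trianglelefteq\Gamma_r=\Gamma$.
We use induction on the length $r$ of such a chain. If $r=0$, then $M=M^H$.

Let $r>0$, and put $\Gamma'=\Gamma_{r-1}$ and $M'=k\Gamma'\cdot M^H$. Then
$M=\sum_{g\in\Gamma}gM'$, and each $gM'$ is a $\Gamma'$-submodule because
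$\Gamma'$ is normal. Choose $g_1,\dots,g_m$, with $m$ as small as possible,
such that
$$X=V\cap(g_1M'+\cdots+g_mM')\ne0.$$
After applying $g_1^{-1}$ we may suppose $g_1=1$. Put $Y=\sum_{i\ge2}g_iM'$.
By minimality $V\cap Y=0$, so the $\Gamma'$-module $X$ embeds in $(M'+Y)/Y$.
The latter is a quotient of $M'$, hence is generated over $\Gamma'$ by
$H$-fixed vectors. By induction $X^H\ne0$. \qed

\subsection{} Let $K$ be an infinite field and $U$ a group of upper
unitriangular $n\times n$ matrices over $K$. Call a map $u:K\to U$
{\it polynomial} if the entries of $u(t)$ are polynomials in $t$. These maps
form a group $\mathcal P$ under pointwise multiplication. The group
$H=\{\tau_a\mid a\in K\}$ of translations of $K$ acts on $\mathcal P$, and
$\mathcal P\rtimes H$ acts on the functions $\varphi$ from $K$ to any
$U$-module by
$$(u\varphi)(t)=u(t)\varphi(t),\qquad(\tau_a\varphi)(t)=\varphi(t+a).$$

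\subsection{Lemma.} Let $x_1,\dots,x_m$ be elements of a $kU$-module $E$, and
let $u_1,\dots,u_m\in\mathcal P$. If $f(t)=\sum_iu_i(t)x_i$ vanishes for all
$t\ne0$, then $f(0)=0$.

Proof. Let $\Gamma$ be the subgroup of $\mathcal P\rtimes H$ generated by $H$
and $u_1,\dots,u_m$. To see that $\Gamma$ is nilpotent, let it act on
functions $K\to K^n$. Let $e_1,\dots,e_n$ be the standard basis of $K^n$, and
let $d\ge1$ bound the degrees of all entries of $u_1,\dots,u_m$. Order the
functions
$$t^je_i\qquad(1\le i\le n,\quad 0\le j\le(n+1-i)d)$$
lexicographically by $(i,j)$. Each generator of $\Gamma$ sends each of them to
itself plus a $K$-linear combination of earlier ones. The action on their span
is faithful: if $u\tau_a$ fixes all $e_i$ then $u=1$, and if it also fixes
$te_1$ then $a=0$. So $\Gamma$ is isomorphic to a group of unitriangular
matrices and is nilpotent.

Now let $M$ be the $k\Gamma$-module of functions $K\to E$ generated by the
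constant functions. It contains $f$. The functions in $M$ with finite support
form a submodule $V$, and $f\in V$ by hypothesis. The $H$-fixed functions are
exactly the constants, so $M$ is generated by $M^H$, while $V^H=0$ since $K$
is infinite. Lemma 1.2 gives $V=0$, and therefore $f=0$. \qed

\section{Steinberg Modules of Reductive Groups}

\subsection{} Let $G$ be a connected reductive group over an algebraically
closed field $K$, identified with its $K$-points. Fix a Borel subgroup $B=UT$
with unipotent radical $U$ and maximal torus $T$. Let $W=N_G(T)/T$, with
length function $l$, and let $\dot w$ be a representative of $w\in W$. We need
three standard facts (see [B, \S\S14, 21]). In the first two, $\alpha$ is a
simple root, $s$ is its reflection, $U_\alpha$ is its root subgroup and
$B_\alpha=U_\alpha T$.

(a) The set $L_\alpha=B_\alpha\cup U_\alpha\dot sB_\alpha$ is a group, and
$UL_\alpha=L_\alpha U$ is the parabolic subgroup $B\cup B\dot sB$. The groups
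$L_\alpha$ together with $B$ generate $G$.

(b) If $l(sw)>l(w)$, then $\dot w^{-1}B_\alpha\dot w\subseteq B$.

(c) One can realize $U$ as a group of upper unitriangular matrices and find a
homomorphism $\lambda:K^*\to T$ such that, for each $u\in U$, the map
$$u(t)=\lambda(t)u\lambda(t)^{-1}\quad(t\ne0),\qquad u(0)=1$$
is polynomial.

For (c), take for $\lambda$ the sum of the positive coroots. Write
$u=\prod_{\beta>0}\varepsilon_\beta(a_\beta)$, where the $\varepsilon_\beta$
parametrize the root subgroups. Then
$u(t)=\prod_{\beta>0}\varepsilon_\beta(t^{\langle\beta,\lambda\rangle}a_\beta)$,
and all the exponents are positive.

The module $kG\otimes_{kB}k=k[G/B]$ has the cosets $gB$ as a basis. Following
[St] and [X], put
$$\eta=\sum_{w\in W}(-1)^{l(w)}\dot wB,\qquad\St=kU\eta\subseteq k[G/B].$$
Note that $T$ fixes $\eta$. The next statement is [X, Proposition 2.3(b)], and
for finite groups it goes back to [St]. We give a direct proof.

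\subsection{Proposition.} The space $\St$ is stable under $G$.

Proof. It is stable under $B$, since $T$ fixes $\eta$ and normalizes $U$. Fix
a simple root $\alpha$ with reflection $s$, and put
$\xi=\sum_{l(sw)>l(w)}(-1)^{l(w)}\dot wB$. Then $\eta=\xi-\dot s\xi$, and
$B_\alpha$ fixes $\xi$ by 2.1(b). For $u\in U_\alpha$ we get
$u\dot s\xi=u(\xi-\eta)=\xi-u\eta$. Hence $g\xi\in\xi+\St$ for all
$g\in L_\alpha$, and so $g\eta=g\xi-g\dot s\xi\in\St$ for all $g\in L_\alpha$.
Thus $L_\alpha U\eta=UL_\alpha\eta\subseteq\St$, which suffices by 2.1(a).
\qed

\subsection{Theorem.} For every field $k$, the $kG$-module $\St$ is
irreducible.

Proof. Let $V$ be a nonzero submodule. As $G$ is transitive on $G/B$, there is
an $x\in V$ in which the coset $B$ has a nonzero coefficient $c$. Write
$x=\sum_ic_iu_i\eta$ with $c_i\in k$ and $u_i\in U$. Each $u_i$ fixes the
coset $B$ and permutes the other cosets, so $B$ has coefficient $1$ in
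$u_i\eta$. Hence $c=\sum_ic_i$. Since $T$ fixes $\eta$, we have
$$\sum_ic_iu_i(t)\eta=\lambda(t)x\in V\qquad\text{for all }t\ne0.$$
By Lemma 1.4, applied to $E=\St/V$, the left side lies in $V$ for $t=0$ too.
This says that $c\eta\in V$. Therefore $\eta\in V$ and $V=\St$. \qed

\medskip

{\bf Remark.} (1) Take $K=\bbbf$. The cases $k=\bbc$ and $k=\bbbf$ are parts
(a) and (b) of [X, Theorem 3.2], and the case of arbitrary $k$ is
[Y, Corollary 2.3].

(2) Lemma 1.4 with $E=kU/I$ shows in the same way that every proper $T$-stable
left ideal $I$ of $kU$ lies in the augmentation ideal. This is the form that
the hard step takes in [PS]. For earlier work on invariant ideals when $U$ is
a vector group, see [BE] and [PZ].

\section{Reductive Groups over Infinite Fields}

\subsection{} Let now $K$ be any infinite field and $\mathbf G$ a connected
reductive $K$-group. Choose a minimal parabolic $K$-subgroup $\mathbf B$, with
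unipotent radical $\mathbf U$, and a maximal $K$-split torus $\mathbf S$ in
$\mathbf B$. Let $G,B,U,T$ be the groups of $K$-points of
$\mathbf G,\mathbf B,\mathbf U,Z_{\mathbf G}(\mathbf S)$, and let $W$ be the
relative Weyl group. Define $\eta$ and $\St$ as in 2.1. By the Solomon--Tits
theorem $\St$ is the top reduced homology of the Tits building with
coefficients in $k$ (see [PS, \S2]). This identification is not used in the
proof. It only shows that the following is the main theorem of [PS].

\subsection{Theorem.} In the setting of 3.1, $\St$ is an irreducible
$kG$-module for every field $k$.

Proof. The proofs of 2.2 and 2.3 apply unchanged once we have 2.1(a)--(c). For
a simple relative root $\alpha$, let $U_\alpha$ consist of the $K$-points of
the root group attached to the positive multiples of $\alpha$. Then (a) and
(b) are part of the relative structure theory [B, \S21].

For (c), take a cocharacter $\lambda$ of $\mathbf S$ which is positive on the
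positive relative roots. Over $\bar K$ the group $\mathbf U$ is a product of
root subgroups on which $\lambda$ has positive weights. So, as in 2.1,
$\lambda(t)u\lambda(t)^{-1}$ extends to a morphism on the affine line with
value $1$ at $0$. Choose a faithful representation of $\mathbf G$ over $K$ in
which $\lambda(t)=\mathrm{diag}(t^{d_1},\dots,t^{d_n})$ with
$d_1\ge\cdots\ge d_n$. The entry $t^{d_i-d_j}u_{ij}$ of $u(t)$ is then a
polynomial over $K$ with value $\delta_{ij}$ at $0$. In particular
$u_{ij}=\delta_{ij}$ for $i\ge j$, and (c) holds. \qed

\medskip

{\bf Remark.} The field $K$ has to be infinite. For $SL_2(\mathbb F_q)$, the
sum of all cosets spans a proper submodule of $\St$ when the characteristic of
$k$ divides $q+1$.

\section{Induced Modules}

\subsection{} We return to 2.1, with $K=\bbbf$ and $k=\bbc$. Let
$\theta:T\to\bbc^*$ be a homomorphism, inflated to $B$, and let
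$M(\theta)=\bbc G\otimes_{\bbc B}\bbc_\theta$, with generator
$1_\theta=1\otimes1$. Put ${}^w\theta(z)=\theta(\dot w^{-1}z\dot w)$ for
$z\in T$, and let $W_\theta$ be the stabilizer of $\theta$ in $W$. The
following is [X, Theorem 3.4]. We keep Xi's reduction to a finite group and
supply the classical intertwining computation on which it depends. The
composition factors themselves were determined by Chen and Dong [CD].

\subsection{Theorem.} The length of $M(\theta)$ is at most $|W_\theta|$. In
particular, $M(\theta)$ is irreducible when $W_\theta$ is trivial.

Proof. Given submodules $0=M_0\subsetneq\cdots\subsetneq M_h=M(\theta)$, pick
$x_i\in M_i\setminus M_{i-1}$. Choose a finite subfield $F$ of $K$ over which
$G,B,T$ are defined and $T$ splits. Enlarge it until $G(F)$ contains all
$\dot w$, the space $X=\bbc G(F)1_\theta$ contains all $x_i$, and
${}^w\theta\ne\theta$ on $T(F)$ for all $w\notin W_\theta$. Then
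$X\simeq\bbc G(F)e$ for the idempotent
$e=|B(F)|^{-1}\sum_{b\in B(F)}\theta(b)^{-1}b$.

The $G(F)$-modules $X\cap M_i$ increase strictly. By Maschke's theorem $X$ is
a direct sum of $h$ nonzero submodules, so
$$h\le\dim\End_{G(F)}X=\dim e\,\bbc G(F)\,e.$$
By the Bruhat decomposition of $G(F)$, the last space is spanned by the
elements $e\dot we$. For $z\in T(F)$ we have
$\theta(z)\,e\dot we=ez\dot we={}^w\theta(z)\,e\dot we$. Thus $e\dot we=0$
unless $w\in W_\theta$, and $h\le|W_\theta|$. \qed

\begin{thebibliography}{BE}

\bibitem[B]{B} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Graduate
Texts in Mathematics 126, Springer, 1991.

\bibitem[BE]{BE} C. J. B. Brookes and D. M. Evans, {\it Augmentation modules
for affine groups}, Math. Proc. Cambridge Philos. Soc. 130 (2001), 287--294.

\bibitem[CD]{CD} X. Chen and J. Dong, {\it Abstract induced modules for
reductive algebraic groups with Frobenius maps}, arXiv:1907.00741.

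\bibitem[Cl]{Cl} A. H. Clifford, {\it Representations induced in an invariant
subgroup}, Ann. of Math. 38 (1937), 533--550.

\bibitem[L]{L} A. Leibman, {\it Pointwise convergence of ergodic averages for
polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam.
Systems 25 (2005), 201--213.

\bibitem[PS]{PS} A. Putman and A. Snowden, {\it The Steinberg representation
is irreducible}, Duke Math. J. 172 (2023), 775--808.

\bibitem[PZ]{PZ} D. S. Passman and A. E. Zalesski\u{\i}, {\it Invariant ideals
of abelian group algebras under the multiplicative action of a field. I},
Proc. Amer. Math. Soc. 130 (2002), 939--949.

\bibitem[St]{St} R. Steinberg, {\it Prime power representations of finite
linear groups II}, Canad. J. Math. 9 (1957), 347--351.

\bibitem[X]{X} N. Xi, {\it Some infinite dimensional representations of
reductive groups with Frobenius maps}, Sci. China Math. 57 (2014),
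1109--1120; arXiv:1312.1159.

\bibitem[Y]{Y} R. Yang, {\it Irreducibility of infinite dimensional Steinberg
modules of reductive groups with Frobenius maps}, arXiv:1507.03795.

\end{thebibliography}

\bigskip

{\bf Acknowledgement.} The device used in 1.3 and 1.4, of placing polynomial
maps and translations together in one nilpotent group, is borrowed from the
theory of polynomial sequences in nilpotent groups; see for instance [L].

\end{document}
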